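\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rchi}{\widetilde{\chi}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
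\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title[Fixed points on $K(n)$-acyclic complexes]{Fixed points on $K(n)$-acyclic complexes for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the chromatic analogue of Oliver's fixed point theorem. For every prime and every height $n$, we determine which finite groups act without fixed points on a finite complex with the Morava $K(n)$-homology of a point. We also determine the groups for which the fixed set of every action on such a complex has Euler characteristic one. A $p$-group has the second property exactly when it has a subnormal series with at most $n+1$ cyclic quotients.
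\end{abstract}

\maketitle

\section{Introduction}

Suppose a finite group $G$ acts on a finite complex $X$ with the mod $p$ homology of a point. Three classical results constrain the fixed sets. By Smith theory, the fixed set of a $p$-subgroup $P$ is again mod $p$ acyclic. By the Lefschetz formula, $\chi(X^H)=1$ if $P\lhd H$ and $H/P$ is cyclic. Counting orbits then gives $\chi(X^G)\equiv 1 \bmod q$ if $H\lhd G$ and $G/H$ is a $q$-group for a prime $q$. Oliver \cite{Oliver} proved that nothing else forces a fixed point: a group with no such series $P\lhd H\lhd G$ acts without fixed points on some finite mod $p$ acyclic complex.

Chromatic fixed point theory replaces mod $p$ homology by the Morava $K$-theory $K(n)$ at $p$. Its version of Smith's theorem is now understood. Write $\ell(P)$ for the \emph{cyclic length} of a $p$-group $P$, the least length of a subnormal series with cyclic quotients. Following work of Strickland and of Balmer and Sanders \cite{BS}, Barthel, Hausmann, Naumann, Nikolaus, Noel, and Stapleton \cite{BHNNNS} proved a theorem which implies that $X^P$ is rationally acyclic whenever $X$ is $K(n)$-acyclic and $\ell(P)\leq n$. They showed that this bound is sharp for abelian groups. Kuhn and Lloyd \cite{KL} proved sharpness for extraspecial $2$-groups and obtained fixed point theorems for $p$-groups acting on $K(n)$-acyclic complexes. A recent preprint \cite{OAI} establishes sharpness for all $p$-groups.

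These results leave open the chromatic version of Oliver's theorem. They produce fixed sets with nonzero rational homology, but they do not control its Euler characteristic, and the Euler characteristic is what governs the existence of fixed points. In this paper we solve that problem for all finite groups. Let $\cD_n$ be the class of finite groups $G$ having a normal $p$-subgroup $P$ with $\ell(P)\leq n$ and $G/P$ cyclic. Our first result is proved as Theorem~\ref{thm:lefschetz}.

\begin{thmA}
Let $G$ be a finite group and $n\geq 0$. Then $\chi(X^G)=1$ for every finite $K(n)$-acyclic $G$-CW complex $X$ if and only if $G\in\cD_n$. For a $p$-group this condition says that $\ell(G)\leq n+1$.
\end{thmA}

In fact Theorem~\ref{thm:general} allows a chromatic acyclicity condition at every subgroup, and finds all the linear relations among the Euler characteristics of the fixed sets. From Theorem A we deduce the fixed point theorem, which appears as Theorem~\ref{thm:oliver}.

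\begin{thmB}
Let $G$ be a finite group and $n\geq 0$. Then $G$ has a fixed point on every finite $K(n)$-acyclic $G$-CW complex if and only if there is a series $P\lhd H\lhd G$ in which $P$ is a $p$-group with $\ell(P)\leq n$, the group $H/P$ is cyclic, and $G/H$ has prime power order. If there is no such series, then every finite complex, including the empty one, is the fixed set of such an action.
\end{thmB}

For instance, the group $C_2^3\rtimes C_7$ of order $56$ acts without fixed points on a finite complex with the mod $2$ $K$-theory of a point. It has no such action on a finite $K(2)$-acyclic complex. Theorem A cannot be reduced to abelian subquotients, as we explain in Example~\ref{ex:sl2}.

Our starting point is the method of Bohmann, Hazel, Ishak, K\k{e}dziorek, and May \cite{BHIKM}, which builds on Wimmer's model \cite{Wimmer}. They study rational equivariant $K$-theory through its geometric fixed points. There the norms become ring maps, the \emph{norm shadows}, and the cyclic groups contribute cyclotomic fields. In Section~\ref{sec:shadows} we apply this to Grothendieck rings of representations over $K(h)$-local complex bordism. The shadows of the norms from $G$ to $G\times C_j$ compute the classes of Schur functors, and this yields an induction theorem at each single height. That result, Proposition~\ref{prop:oneheight}, is the analogue for bordism of one which Clausen, Mathew, Naumann, and Noel \cite[Theorem E]{CMNN} prove for Morava $E$-theory at $p=2$ and conjecture at odd primes. Here it serves as an input.

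In Section~\ref{sec:construction} we combine the heights, one subgroup at a time, and obtain an acyclic equivariant $MU$-module whose fixed points have nonzero Euler characteristic. Since $MU$ has subexponential growth, suitable skeleta of this module are nearly acyclic. In Section~\ref{sec:results} a Schur functor makes them exactly acyclic. The idea of using idempotents of symmetric groups in this way is due to J.~Smith \cite[Appendix C]{Ravenel}, and Kuhn and Lloyd \cite{KL} brought it into fixed point theory. We need a larger family of idempotents than theirs, because we must keep a trace from vanishing.

\subsection*{Notation and Conventions}
The prime $p$ is fixed, all groups are finite, and $K(0)=H\QQ$. A space is $K(n)$-acyclic if it has the $K(n)$-homology of a point. The reduced Euler characteristic is $\rchi$. The trivial group counts as cyclic and as having prime power order. We write $W_GH$ for the Weyl group and $O^q(G)$ for the smallest normal subgroup of $q$-power index.

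For $k\geq 0$, let $F_k$ be a finite $p$-local spectrum of type $k$, and let $L_{<k}=L_{k-1}^f$ be the finite localization of $p$-local spectra away from $F_k$. Thus $L_{<0}=0$. A $p$-local spectrum $Z$ has \emph{type at least $k$} if $L_{<k}Z=0$. For $Z$ finite and $k\geq 1$, this is equivalent to $K(k-1)_*Z=0$. The type of a based space is that of its $p$-local suspension spectrum. Throughout, $R$ denotes the $E_\infty$-ring $MU_{(p)}$.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts we need about geometric fixed points and Grothendieck groups, and then constructs the idempotents.

\subsection{Geometric fixed points}
Geometric fixed points give a symmetric monoidal functor $\Phi^H\colon \Sp_G\to\Fun(BW_GH,\Sp)$. A $G$-spectrum is \emph{concentrated at $H$} if its geometric fixed points vanish at all subgroups not conjugate to $H$. On such spectra $\Phi^H$ restricts to an equivalence onto $\Fun(BW_GH,\Sp)$.

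The right adjoint $\rho_H$ of $\Phi^H$ is computed as follows. Form the cofree $W_GH$-spectrum on $Z$, regard it as an $N_GH$-spectrum supported on the subgroups containing $H$, and coinduce to $G$. Hence $\Phi^H\rho_HZ\simeq Z$, and $\Phi^K\rho_HZ=0$ unless a conjugate of $K$ lies between $H$ and $N_GH$. If $H$ is normal, then $\Phi^G\rho_HZ\simeq\varphi^{G/H}Z$, where $\varphi^WZ$ denotes the geometric $W$-fixed points of the cofree $W$-spectrum on $Z$. See \cite[Section 6]{MNN} for background.

\begin{thm}[{\cite[Theorems 2.1 and 1.5]{BHNNNS}}]\label{thm:blueshift}
Let $A$ be an abelian $p$-group.
\begin{enumerate}
\item If $Y$ is a compact $p$-local $A$-spectrum, then $\mathrm{type}(\Phi^AY)\geq \mathrm{type}(\Phi^eY)-\rk A$.
\item If $m\geq\max(k-\rk A,0)$, then $\varphi^A(L_{<k}\mathbb{S}_{(p)})\otimes F_m=0$, where $A$ acts trivially.
\end{enumerate}
\end{thm}

Let $U$ be a complex representation of a group $W$. The powers of the first Chern class of the tautological bundle on $\PP(U)_{hW}$ define an equivalence
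\begin{equation}\label{eq:proj}
\bigoplus_{0\leq i<\dim U}\Sigma^{-2i}R\ \simeq\ R^{\PP(U)}
\end{equation}
in $\Fun(BW,\Mod_R)$, with trivial action on the left. If $W$ is nonabelian, we can take $U$ irreducible of dimension greater than one, and then $\PP(U)^W=\emptyset$. This standard device is used as in \cite{MNN,CMNN}.

\begin{lemma}\label{lem:tate}
Let $Z\in\Fun(BW,\Mod_R)$ have $L_{<k}$-local underlying spectrum. Then $\varphi^WZ\otimes F_m=0$ unless $W$ is an abelian $p$-group and $m<k-\rk W$.
\end{lemma}

\begin{proof}
The functor $\varphi^W$ is exact and kills objects induced from proper subgroups. If $W$ is not a $p$-group, $Z$ is a retract of an object induced from a Sylow $p$-subgroup. If $W$ is nonabelian, \eqref{eq:proj} makes $Z$ a retract of $Z^{\PP(U)}$, which is finitely built from properly induced objects. In the remaining case, $\varphi^WZ$ is a module over $\varphi^W(L_{<k}\mathbb{S}_{(p)})$ and Theorem~\ref{thm:blueshift}(2) applies.
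\end{proof}

\subsection{Grothendieck groups}
A full triangulated subcategory, always assumed closed under isomorphism, is \emph{dense} if every object is a retract of one of its objects.

\begin{thm}[Neeman \cite{Neeman}, Thomason \cite{Thomason}]\label{thm:NT}\leavevmode
\begin{enumerate}
\item Let $\cM$ be a compactly generated stable category, and let $L$ be the localization away from a thick subcategory $\cJ$ of the compact objects $\cM^\omega$. Then $\cJ$ consists of all compact objects killed by $L$, and $\cM^\omega/\cJ\to (L\cM)^\omega$ is fully faithful with dense image.
\item If $\cT'\subseteq\cT$ is dense, then $K_0(\cT')\to K_0(\cT)$ is injective, and an object of $\cT$ lies in $\cT'$ if and only if its class lies in $K_0(\cT')$. In particular $T\oplus\Sigma T\in\cT'$ for every $T\in\cT$.
\end{enumerate}
\end{thm}

We also use the exact sequence $K_0(\cJ)\to K_0(\cT)\to K_0(\cT/\cJ)\to 0$ of a Verdier quotient, and the fact that every element of $K_0$ is the class of an object.

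Let $A(G)$ be the Burnside ring. Let $e_G\in A(G)\otimes\QQ$ be the idempotent whose mark is $1$ at $G$ and $0$ at proper subgroups. In terms of the M\"obius function of the subgroup lattice,
\begin{equation}\label{eq:eG}
e_G=\sum_{H\leq G}\frac{\mu(H,G)}{[G:H]}\,[G/H].
\end{equation}

Let $\cS_G$ be the category of compact $p$-local $G$-spectra. For $H\leq G$ and $g\in W_GH$ of order prime to $p$, define a ring map $K_0(\cS_G)\to\CC$ by
\[
\chi_{H,g}(Y)=\sum_i(-1)^i\tr\big(g\mid H_i(\Phi^HY;\CC)\big).
\]
On $A(G)$ this is the mark at the preimage of $\langle g\rangle$ in $N_GH$.

\begin{lemma}\label{lem:characters}
The maps $\chi_{H,g}$ embed $K_0(\cS_G)\otimes\CC$ in a finite product of copies of $\CC$.
\end{lemma}

\begin{proof}
For a family $\cF$, let $\cS_\cF$ be the thick subcategory generated by the orbits with isotropy in $\cF$. Suppose $\cF'$ is obtained from $\cF$ by adding the conjugacy class of $H$, and put $W=W_GH$. By Theorem~\ref{thm:NT}(1), $\Phi^H$ embeds $\cS_{\cF'}/\cS_\cF$ densely in the perfect $\mathbb{S}_{(p)}[W]$-modules. So $K_0(\cS_{\cF'}/\cS_\cF)$ injects into $K_0(\ZZ_{(p)}[W])$.

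Projective $\ZZ_{(p)}[W]$-modules are determined by their characters, which vanish on elements of order divisible by $p$ \cite[Section 32]{CR}. Thus a class in $K_0(\cS_{\cF'})\otimes\CC$ killed by every $\chi_{H,g}$ comes from $K_0(\cS_\cF)\otimes\CC$. Now descend to the empty family.
\end{proof}

\subsection{Schur functors}
For a partition $\lambda$, let $s_\lambda(x\mid y)$ be the value of the Schur function $s_\lambda$ when the $j$th power sum is set equal to $\sum x_i^j-\sum y_i^j$. This is the supertrace on $S_\lambda U$ of an operator on a super vector space $U$ with even eigenvalues $x_i$ and odd eigenvalues $y_i$. We refer to \cite[Chapter I]{Macdonald} for symmetric functions.

\begin{const}\label{const:lambda}
Let $a,b\geq 0$ be integers, not both zero. The set
\[
B=\{1+pj: 0\leq j<a+b\}\ \cup\ \{i+pj: 2\leq i\leq p-1,\ 0\leq j<b\}
\]
consists of $d=a+(p-1)b$ positive integers. Let $\lambda=\lambda(a,b)$ be the partition with $d$ rows whose first-column hook lengths are the elements of $B$, and let $w=|\lambda|$.

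Hooks of length $h$ correspond to elements $\beta\in B$ such that $\beta-h$ is nonnegative and not in $B$. Hence every hook length of $\lambda$ is prime to $p$. The Young symmetrizer divided by the product of the hook lengths is therefore an idempotent $\varepsilon\in\ZZ_{(p)}[\Sigma_w]$. It defines $S_\lambda M=\varepsilon M^{\otimes w}$ in any $p$-local, idempotent complete, stable symmetric monoidal category.

By the Murnaghan--Nakayama rule, the character $\chi^\lambda$ vanishes on permutations of order divisible by $p$. Thus $s_\lambda$ involves only power sums of degree prime to $p$. For $b=0$ we recover J.~Smith's idempotent.
\end{const}

\begin{lemma}\label{lem:schur}
Let $\lambda=\lambda(a,b)$.
\begin{enumerate}
\item If $x_1,\dots,x_a,y_1,\dots,y_b$ are roots of unity of order prime to $p$, and $x_i\neq y_j$ for all $i,j$, then $s_\lambda(x\mid y)\neq 0$.
\item If $Z$ is a finite $p$-local spectrum and $(p-1)\dim_{K(i)_*} K(i)_*Z<a+b$, then $K(i)_*S_\lambda Z=0$.
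\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $p$th root of unity. For $j$ prime to $p$ we have $\sum_{k=1}^{p-1}(\omega^ky)^j=-y^j$. So for any numbers of variables,
\begin{equation}\label{eq:oddtoeven}
s_\lambda(x\mid y)=s_\lambda(x,\omega y,\dots,\omega^{p-1}y).
\end{equation}

For (1), let $D(z)$ be the monic polynomial whose roots are the $d$ arguments on the right of \eqref{eq:oddtoeven}. By the bialternant formula, their Schur function is, up to sign, the determinant in monomial bases of the map
\[
\operatorname{span}\{z^\beta:\beta\in B\}\longrightarrow\CC[z]/(D).
\]
This is immediate for distinct roots and holds in general by continuity. Let $u=\sum_{i=1}^{p-1}z^iP_i(z^p)$ lie in the kernel. Here $\deg P_1<a+b$, and $\deg P_i<b$ for $i\geq 2$.

Suppose $y$ occurs $\nu$ times among the $y_j$. Then $u$ vanishes to order at least $\nu$ at $\omega y,\dots,\omega^{p-1}y$. Since $\sum_{k=0}^{p-1}u(\omega^kz)=0$, it does so at $y$ as well. Thus $\prod_j(z^p-y_j^p)$ divides $u$, and so $\prod_j(t-y_j^p)$ divides each $P_i(t)$. This forces $P_i=0$ for $i\geq 2$. Now $P_1$ vanishes, with multiplicities, at the $x_i^p$ and at the $y_j^p$. The $p$th power map is injective on roots of unity of order prime to $p$, so these are $a+b$ zeros. Hence $u=0$.

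For (2), suppose that $a'+(p-1)b'<d$. By \eqref{eq:oddtoeven}, $s_\lambda(x\mid y)$ vanishes identically in $a'$ even and $b'$ odd variables, since $\lambda$ has $d$ rows. Each weight space of $S_\lambda(\QQ^{a'|b'})$ has a single parity, so $S_\lambda(\QQ^{a'|b'})=0$. Therefore $S_\lambda$ kills free modules of rank $a'|b'$ over $\ZZ_{(p)}$, and hence over $K(i)_*$. This proves the case $i=0$.

For $i>0$, the product of $K(i)$ induces a map of Atiyah--Hirzebruch spectral sequences $E^r(Z)^{\otimes w}\to E^r(Z^{\otimes w})$, with tensor products over $K(i)_*$. On $E^2$ it is a $\Sigma_w$-equivariant isomorphism, even when $p=2$, so the same holds on every page. Thus $E^\infty(S_\lambda Z)=S_\lambda E^\infty(Z)$. If $E^\infty(Z)$ has rank $a'|b'$, then $a'+(p-1)b'<a+b\leq d$, so this vanishes.
\end{proof}

\section{Norm shadows for Grothendieck rings}\label{sec:shadows}

In this section we prove the induction theorem needed at a single height. We begin by setting up the norm shadows of \cite{BHIKM} with general coefficients.

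\subsection{The shadows of tensor induction}
Let $\cC$ be a small, idempotent complete, stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable. Put $\Rep(G,\cC)=K_0(\Fun(BG,\cC))$.

\begin{defn}
Let $V_G=V_G(\cC)$ be the quotient of $\Rep(G,\cC)\otimes\QQ$ by the ideal of classes induced from proper subgroups.
\end{defn}

For $\cC=\Perf(\CC)$, this ring is $\QQ(\zeta_{|G|})$ if $G$ is cyclic and zero otherwise. These are the rings called $V_K$ in \cite{BHIKM}. In general $e_G$ maps to $1$ in $V_G$ and annihilates properly induced classes. So $V_G=0$ if and only if $e_G=0$ in $\Rep(G,\cC)\otimes\QQ$.

For $H\leq G$, tensor induction $\Nm_H^G\colon\Fun(BH,\cC)\to\Fun(BG,\cC)$ takes the tensor product over the fibers of $BH\to BG$. It distributes over indexed sums; see \cite{EH}, where the resulting norms on $K$-theory are constructed.

\begin{lemma}\label{lem:shadow}
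Tensor induction induces a ring map $n_H^G\colon V_H\to V_G$. In particular, $V_H=0$ implies $V_G=0$.
\end{lemma}

\begin{proof}
View a cofiber sequence $M'\to M\to M''$ as a filtration of $M$. Tensor induction of filtered objects gives a finite filtration of $\Nm_H^GM$ with associated graded $\Nm_H^G(M'\oplus M'')$. The latter is a sum indexed by the $G$-set of subsets of $G/H$, which has exactly two fixed points. Hence $[\Nm_H^GM]=[\Nm_H^GM']+[\Nm_H^GM'']$ in $V_G$. Since $\Nm_H^G$ is symmetric monoidal, we obtain a ring map $\Rep(H,\cC)\otimes\QQ\to V_G$.

For $K<H$, the object $\Nm_H^G\Ind_K^HM$ is a sum indexed by $\mathrm{Map}_H(G,H/K)$. This $G$-set has no fixed points, so the ring map factors through $V_H$.
\end{proof}

\subsection{Vanishing results at a single height}
Let $R_h=L_{K(h)}R$, and let $\cC_h$ be the category of dualizable $K(h)$-local $R_h$-modules. For $h\geq 1$, the ring $\pi_*R_h$ is the completion of $v_h^{-1}R_*$ at $(p,v_1,\dots,v_{h-1})$. By Weierstrass preparation, $R_h^{BC_p^r}$ is free on $p^{hr}$ generators of even degree.

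\begin{lemma}\label{lem:size}
Let $h\geq 1$ and let $G$ be a $p$-group. Suppose $M\in\Fun(BG,\cC_h)$ has underlying module free on $s$ even generators, and its class in $V_G(\cC_h)$ is an integer $m>s$. Then $V_G(\cC_h)=0$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(m,0)$ and $w=|\lambda|$. Since $\lambda$ has $m>s$ rows, $S_\lambda M=0$. We show that the class of $S_\lambda M$ in $V_G$ is the nonzero integer $s_\lambda(1^m)$.

Let $c$ be the prime-to-$p$ part of $w!$, let $\zeta$ be a primitive $c$th root of unity, and put $\cO=\ZZ_p[\zeta]$. We may replace $R_h$ by its finite \'etale extension with homotopy $\pi_*R_h\otimes_{\ZZ_p}\cO$. Indeed, extension followed by restriction of scalars multiplies $V_G$ by the degree of $\cO$.

Let $\sigma$ be an automorphism of an object $X$ in the homotopy category of $\Fun(BG,\cC_h)$, with $\sigma^c=1$. Then $X$ splits into eigenobjects $X_\xi$, and we set
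\[
\tr(\sigma\mid X)=\sum_{\xi^c=1}\xi\,[X_\xi]\ \in\ V_G\otimes\QQ(\zeta).
\]
This is multiplicative on tensor products.

Let $j$ divide $c$. Every maximal subgroup of $G\times C_j$ has the form $H\times C_j$ or $G\times C$, and the trace of a generator of $C_j$ vanishes on objects induced from either kind. We therefore have ring maps
\[
V_G\xrightarrow{\ n_G^{G\times C_j}\ }V_{G\times C_j}\xrightarrow{\ \tr\ }V_G\otimes\QQ(\zeta).
\]
The composite sends $[M]$ to the trace of a $j$-cycle on $M^{\otimes j}$. Being a ring map, it also sends $m$ to $m$. So if $\sigma\in\Sigma_w$ has order prime to $p$ and has $z(\sigma)$ cycles, then $\tr(\sigma\mid M^{\otimes w})=m^{z(\sigma)}$.

Projective $\cO[\Sigma_w]$-modules are determined by their characters. Comparing characters gives the identity
\[
[\cO[\Sigma_w]\varepsilon]=\frac1{w!}\sum_\sigma\chi^\lambda(\sigma)\sum_\xi\xi\,[\Ind_{\langle\sigma\rangle}^{\Sigma_w}\xi]
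\]
in $K_0(\cO[\Sigma_w])\otimes\QQ(\zeta)$. Here $\sigma$ runs over the elements of order prime to $p$, and $\xi$ over the characters of $\langle\sigma\rangle$, identified with their values at $\sigma$. Apply the homomorphism $[P]\mapsto[\Hom_{\Sigma_w}(P,M^{\otimes w})]$ to obtain
\[
[S_\lambda M]=\frac1{w!}\sum_\sigma\chi^\lambda(\sigma)\,m^{z(\sigma)}=s_\lambda(1^m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:elementary}
If $h\geq 1$ and $r\geq h+2$, then $V_{C_p^r}(\cC_h)=0$.
\end{lemma}

\begin{proof}
Put $G=C_p^r$, let $A$ be an elementary abelian $p$-group, and put $\Gamma=G\times A$. Homotopy orbits and homotopy fixed points for $A$ agree $K(h)$-locally \cite{HS}. So if $X$ is dualizable, then $\Hom(X_{hA},-)\simeq(X^\vee\otimes-)^{hA}$ preserves colimits. As the unit generates the category, $X_{hA}\simeq X^{hA}$ is dualizable. Thus $(-)^{hA}$ induces an additive map
\[
D\colon\Rep(\Gamma,\cC_h)\otimes\QQ\longrightarrow V_G.
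\]
It sends $[\Gamma/H]$ to the class of the cochains on $(\Gamma/H)_{hA}$. If $H$ does not surject onto $G$, this object is induced from the image of $H$, so $D[\Gamma/H]=0$. If $H$ does surject, then $H\to G$ is the projection of a product, so $D[\Gamma/H]=[R_h^{B(A\cap H)}]$ with trivial action. There are two cases.\medskip

\noindent\textbf{Case 1.} \emph{$r\geq 2h+2$.} Take $A=\Hom(G,\CC^\times)$, and let $U$ be the space of complex functions on $G$. The group $G$ acts on $U$ by translation and $A$ acts by multiplication. These actions commute up to scalars, so $\Gamma$ acts on $\PP(U)$, which is a finite $\Gamma$-CW complex. Let $M=(R_h^{\PP(U)})^{hA}$. By \eqref{eq:proj} for the group $A$, the underlying module of $M$ is free on $p^{(h+1)r}$ even generators.

Every isotropy group of $\PP(U)$ is isotropic for the commutator pairing on $\Gamma$. An isotropic subgroup $H$ that surjects onto $G$ meets $A$ trivially. It is therefore the graph of a homomorphism $G\to A$ given by a symmetric bilinear form. There are $p^{r(r+1)/2}$ such graphs.

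For each of them, the operators lifting $H$ commute and so are simultaneously diagonalizable. Thus $\chi(\PP(U)^H)=p^r=[\Gamma:H]$. Since $H$ is maximal isotropic, the alternating count of the cells of type $\Gamma/H$ is $1$. It follows that $[M]=p^{r(r+1)/2}$ in $V_G$. This exceeds $p^{(h+1)r}$, and Lemma~\ref{lem:size} applies.\medskip

\noindent\textbf{Case 2.} \emph{$h+2\leq r<2h+2$.} Take $A=C_p$. By downward induction on $r$ we have $V_\Gamma=0$, so $e_\Gamma=0$ in $\Rep(\Gamma,\cC_h)\otimes\QQ$. The subgroups surjecting onto $G$ are $\Gamma$ and the $p^r$ graphs of homomorphisms $G\to C_p$, which have index $p$. By \eqref{eq:eG},
\[
0=D(e_\Gamma)=[R_h^{BC_p}]-p^{r-1}.
\]
The module $R_h^{BC_p}$ has rank $p^h<p^{r-1}$, so Lemma~\ref{lem:size} applies again.
\end{proof}

\begin{prop}\label{prop:oneheight}
Let $h\geq 0$. Then $V_W(\cC_h)=0$ unless $W$ is the product of a cyclic group and an abelian $p$-group of rank at most $h$.
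\end{prop}

\begin{proof}
If $W$ is nonabelian, \eqref{eq:proj} gives $\dim U=[R_h^{\PP(U)}]=0$ in $V_W$.

Suppose next that $W=C_q^2$, where the prime $q$ is invertible in $R_h$. The averaging idempotents of the $q+1$ subgroups $H$ of order $q$ sum to $1$ plus $q$ times the averaging idempotent of $W$. Splitting the regular representation accordingly gives $\sum_H[W/H]=[W/e]+q$. So $V_W=0$.

An abelian group not of the stated form contains either such a $C_q^2$ or, when $h\geq 1$, a copy of $C_p^{h+2}$. Now apply Lemmas~\ref{lem:elementary} and~\ref{lem:shadow}.
\end{proof}

\section{Constructing a nearly acyclic finite $G$-spectrum}\label{sec:construction}

We now build a finite $G$-spectrum whose Morava $K$-theory is small compared with the Euler characteristic of its fixed points. We first solve the exact problem over $R$, and then truncate the solution.

\begin{defn}
A conjugation invariant function $\tau$ from the subgroups of $G$ to the nonnegative integers is \emph{admissible} if $\tau(H)\leq\tau(K)+1$ whenever $H\lhd K$ and $K/H$ is a cyclic $p$-group. A subgroup $K$ is \emph{$\tau$-Lefschetz} if it has a normal subgroup $H$ with $K/H$ cyclic and $\tau(H)>0$.
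\end{defn}

Let $R_G$ be the image of $R$ under the colimit preserving symmetric monoidal functor $\Sp\to\Sp_G$, and let $\cM_G$ be the category of $R_G$-modules. It is compactly generated by the dualizable objects $R_G\otimes G/H_+$. Each $\Phi^HR_G$ is $R$ with trivial action, so $\Phi^H$ takes $\cM_G$ to $\Fun(BW_GH,\Mod_R)$.

Let $\cJ(\tau)$ be the thick tensor ideal of those $N\in\cM_G^\omega$ such that $\Phi^HN$ has type at least $\tau(H)$ for all $H$. Let $L_\tau$ be the smashing localization away from $\cJ(\tau)$. The next statement could also be deduced from \cite{OAI} and \cite{BS}. We give a direct proof, so that our results do not depend on \cite{OAI}.

\begin{prop}\label{prop:realize}
Let $\tau$ be admissible and $K\leq G$. There is an $N_K\in\cJ(\tau)$ such that the $R$-module $R\otimes F_{\tau(K)}$ is a retract of $\Phi^KN_K$. Consequently $\Phi^KL_\tau X\simeq L_{<\tau(K)}\Phi^KX$ for all $X\in\cM_G$.
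\end{prop}

\begin{proof}
We first deduce the second assertion from the first. The fiber of $X\to L_\tau X$ is built from $\cJ(\tau)$, so its geometric $K$-fixed points are $L_{<\tau(K)}$-acyclic. Also $L_\tau X\otimes_{R_G} N_K=0$. Hence $\Phi^KL_\tau X\otimes F_{\tau(K)}=0$, which says that $\Phi^KL_\tau X$ is $L_{<\tau(K)}$-local.

We prove the first assertion by induction on $|G|$. For $K<G$, induce up the module already constructed for the group $K$. The result lies in the ideal $\cJ'=\{N\in\cJ(\tau):\Phi^GN=0\}$. Let $L'$ be the localization away from $\cJ'$, and put $Q=L'R_G$. The argument of the first paragraph shows that $\Phi^KL'\simeq L_{<\tau(K)}\Phi^K$ for $K<G$, while $\Phi^GL'\simeq\Phi^G$.

List the conjugacy classes of proper subgroups as $H_1,\dots,H_t$, in order of increasing size. Define $Q$-modules by $X_0=Q$ and
\[
X_i=\operatorname{fib}\big(X_{i-1}\longrightarrow\rho_{H_i}Z_i\big),\qquad Z_i=\Phi^{H_i}X_{i-1}.
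\]
Then $\Phi^{H_j}X_i=0$ for $j\leq i$, so $X_t$ is concentrated at $G$.

Put $F=F_{\tau(G)}$. We claim that $\Phi^G\rho_{H_i}Z_i\otimes F=0$. This is clear if $H_i$ is not normal. If $H_i$ is normal, note that $Z_i$ is $L_{<\tau(H_i)}$-local. When $G/H_i$ is an abelian $p$-group, admissibility gives $\tau(G)\geq\tau(H_i)-\rk(G/H_i)$. So the claim follows from Lemma~\ref{lem:tate}.

Thus $X_t\otimes F\to Q\otimes F$ is an equivalence on $\Phi^G$. Let $T=\widetilde{E}\mathcal{P}\otimes Q\otimes F$, where $\mathcal{P}$ is the family of proper subgroups. The composite $X_t\otimes F\to Q\otimes F\to T$ is an equivalence. So $T$ is a retract of $Q\otimes F$, and is compact in $L'\cM_G$. By Theorem~\ref{thm:NT}, $T\oplus\Sigma T\simeq L'N$ for some $N\in\cM_G^\omega$. Then $L_{<\tau(K)}\Phi^KN=0$ for $K<G$, and $\Phi^GN\simeq R\otimes(F\oplus\Sigma F)$. This module $N$ has the required properties for $K=G$.
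\end{proof}

\begin{prop}\label{prop:module}
Let $\tau$ be admissible and suppose that $G$ is not $\tau$-Lefschetz. There are $N\in\cJ(\tau)$ and an integer $d>0$ such that $de_G\in A(G)$ and $[N]=de_G$ in $K_0(\cM_G^\omega)$.
\end{prop}

\begin{proof}
A nonzero admissible function remains admissible if we lower it by one on a minimal conjugacy class in its support. So we can join $\tau$ to $0$ by such steps. Let $\tau'\geq\tau''$ be one step, with $\tau'(H)=h+1$ and $\tau''(H)=h$. The groups $K_0(\cJ(-))$ are $A(G)$-modules, and $\cJ(0)=\cM_G^\omega$. It is therefore enough to show that
\[
e_G\big(K_0(\cJ(\tau'))\otimes\QQ\big)\longrightarrow e_G\big(K_0(\cJ(\tau''))\otimes\QQ\big)
\]
is onto. For this it suffices that $e_G$ annihilate $K_0(\cJ(\tau'')/\cJ(\tau'))\otimes\QQ$.

We first identify the quotient category. Put $W=W_GH$. By Proposition~\ref{prop:realize}, $L_{\tau'}N$ is concentrated at $H$ for each $N\in\cJ(\tau'')$. So Theorem~\ref{thm:NT}(1) gives a fully faithful functor
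\[
\cJ(\tau'')/\cJ(\tau')\longrightarrow\Fun(BW,\Mod_R),\qquad N\longmapsto L_{<h+1}\Phi^HN.
\]
Let $T=L_{<h+1}(R\otimes F_h)$, and let $\cT$ be the thick subcategory generated by $W_+\otimes T$. We claim that the image of this functor is a dense subcategory of $\cT$.

The generator $W_+\otimes T$ is a retract of the image of $G/H_+\otimes N_H$, where $N_H$ is given by Proposition~\ref{prop:realize} for $\tau''$. In particular it corresponds to a compact object of $L_{\tau'}\cM_G$. Conversely, let $N\in\cJ(\tau'')$. The $R$-module $\Phi^HN$ has type at least $h$, so it lies in the localizing subcategory generated by $R\otimes F_h$. By the bar resolution, the image of $N$ lies in the localizing subcategory generated by $W_+\otimes T$. Since $L_{\tau'}N$ is compact in $L_{\tau'}\cM_G$, Theorem~\ref{thm:NT}(1) places this image in $\cT$. This proves the claim.

By Theorem~\ref{thm:NT}(2), it remains to show that $e_G$ annihilates $K_0(\cT)\otimes\QQ$. The ring $A(G)$ acts through the map $A(G)\to A(W)$ given by $H$-fixed points. If $H$ is not normal, this sends $e_G$ to zero. Suppose then that $H$ is normal, so that $e_G$ maps to $e_W$.

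Finite localization agrees with $L_h$ on $R$-modules \cite{Hovey}. Hence $T\simeq L_{K(h)}(R\otimes F_h)$, a compact generator of the $K(h)$-local $R_h$-modules. For $X\in\Fun(BW,\cC_h)$, the $K(h)$-local tensor product of $X$ with $W_+\otimes T$ is free on the compact object $X\otimes T$, so it lies in $\cT$. The action of $A(W)$ on $K_0(\cT)$ therefore factors through $\Rep(W,\cC_h)$.

If $e_W$ acted nontrivially, Proposition~\ref{prop:oneheight} would give $H\leq K\lhd G$ with $G/K$ cyclic and $K/H$ an abelian $p$-group of rank at most $h$. Then $\tau(K)\geq\tau(H)-h\geq 1$, and $G$ would be $\tau$-Lefschetz.
\end{proof}

The module $N$ is not a finite $G$-spectrum. The following F{\o}lner type estimate shows that little is lost on passing to a well chosen skeleton.

\begin{lemma}\label{lem:truncate}
Let $\tau$ be admissible and suppose that $G$ is not $\tau$-Lefschetz. There are an integer $s\geq 0$ and an object $M\in\cS_G$, with class in the image of $A(G)$, such that
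\[
\chi(\Phi^GM)>(p-1)s\qquad\text{and}\qquad\dim K(\tau(H)-1)_*\Phi^HM\leq s\quad\text{whenever }\tau(H)>0.
\]
\end{lemma}

\begin{proof}
Take $N$ and $d$ from Proposition~\ref{prop:module}. By Theorem~\ref{thm:NT}(2), $N$ lies in the triangulated subcategory generated by the $R_G\otimes G/H_+$. So it has a finite filtration with quotients $\Sigma^{d_j}R_G\otimes (G/H_j)_+$. Taking the rank of $\Phi^GN$ over $R$ gives
\[
\sum_{j\,:\,H_j=G}(-1)^{d_j}=d.
\]
Give $R$ its minimal $p$-local cell structure, which has only even cells. Let $R^{(k)}$ be the $k$-skeleton and $\alpha(k)$ its number of cells.

For each $k$ we construct a map $M_k\to N$ of filtered $G$-spectra, given on filtration quotients by the inclusions of $\Sigma^{d_j}R^{(k-d_j)}\otimes(G/H_j)_+$. Suppose this has been done for a stage $N'$ of the filtration. The cofiber of $M_k'\to N'$ is built from $G$-cells of dimension greater than $k$. The next attaching map, restricted to $\Sigma^{d_j-1}R^{(k-d_j)}\otimes(G/H_j)_+$, has a source of dimension less than $k$. It therefore lifts to $M_k'$, and we take the cofiber of a lift. In the end $M_k\in\cS_G$, the cofiber $N/M_k$ is built from cells of dimension greater than $k$, and
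\[
[M_k]=\sum_j(-1)^{d_j}\alpha(k-d_j)\,[G/H_j].
\]

Fix $H$ with $i=\tau(H)-1\geq 0$, and put $Z=\Phi^HN$ and $Z_k=\Phi^HM_k$. We claim there is a constant $c_0$, independent of $k$, such that $\dim K(i)_*Z_k$ is at most the number of cells of $Z_k$ of dimension at least $k-c_0$. For $i=0$ this holds because $Z$ is rationally trivial, so that $Z_k$ has no rational homology below degree $k$.

For $i>0$ we use connective Morava $K$-theory $k(i)$. As $Z$ is a compact $R$-module with $K(i)_*Z=0$, we have $K(i)_*\End_R(Z)=0$. So some power $v_i^u$ kills the unit of $k(i)_*\End_R(Z)$, and hence kills $k(i)_*Z$. Put $c_0=u|v_i|$. The map $k(i)_*Z_k\to k(i)_*Z$ is injective below degree $k$. Thus every element of $k(i)_*Z_k$ of degree less than $k-c_0$ is $v_i$-power torsion.

The finitely generated graded $\FF_p[v_i]$-module $k(i)_*Z_k$ is the sum of a torsion module and a free module of rank $\dim K(i)_*Z_k$. The free generators have degree at least $k-c_0$. They remain independent in $k(i)_*Z_k/v_i\subseteq H_*(Z_k;\FF_p)$. This proves the claim.

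Choose $c$ larger than every $c_0+|d_j|$, for all $H$ and $j$. Put
\[
s_k=\big(\alpha(k+c)-\alpha(k-c)\big)\sum_j[G:H_j].
\]
Then $\dim K(\tau(H)-1)_*\Phi^HM_k\leq s_k$ whenever $\tau(H)>0$, and $\chi(\Phi^GM_k)\geq d\,\alpha(k)-s_k$.

The number $\alpha(k)$ counts partitions of the integers up to $k/2$, so it grows subexponentially. Hence $\liminf_k\alpha(k+c)/\alpha(k-c)=1$, and some $k$ satisfies $\alpha(k)>ps_k$. Take $M=M_k$ and $s=s_k$.
\end{proof}

\section{Fixed point results for $K(n)$-acyclic complexes}\label{sec:results}

We can now prove the main results. Say that a finite based $G$-CW complex $X$ has \emph{type at least $\tau$} if $X^H$ has type at least $\tau(H)$ for all $H$. The first theorem shows that the Lefschetz formula accounts for every linear relation among the Euler characteristics of the fixed sets of such complexes, indexed by conjugacy classes of subgroups.

\begin{thm}\label{thm:general}
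Let $\tau$ be admissible and $K\leq G$.
\begin{enumerate}
\item If $K$ is $\tau$-Lefschetz, then $\rchi(X^K)=0$ for every $X$ of type at least $\tau$.
\item Otherwise there is an $X$ of type at least $\tau$ such that $\rchi(X^L)\neq 0$ exactly when $L$ is conjugate to $K$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), the cyclic group $K/H$ acts on the rationally acyclic complex $X^H$, and the Lefschetz formula applies.

For (2) we may assume $K=G$, since the general case follows on applying $G_+\wedge_K-$. Let $I\subseteq K_0(\cS_G)$ be the ideal of classes of those $Y$ for which each $\Phi^HY$ has type at least $\tau(H)$. We claim that $e_G\in I\otimes\QQ$. By Lemma~\ref{lem:characters}, it suffices to show that each $\chi_{H,g}$ with $\chi_{H,g}(e_G)=1$ is nonzero on $I$.

Take $M$ and $s$ from Lemma~\ref{lem:truncate}. On $A(G)$ the map $\chi_{H,g}$ is the mark at $G$, so $\chi_{H,g}(M)=\chi(\Phi^GM)$. List the eigenvalues of $g$ on the even and on the odd part of $H_*(\Phi^HM;\CC)$, and cancel common entries in pairs. This leaves lists $x_1,\dots,x_a$ and $y_1,\dots,y_b$ as in Lemma~\ref{lem:schur}(1), and
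\[
a+b\ \geq\ \Big|\sum x_i-\sum y_j\Big|\ =\ \chi(\Phi^GM)\ >\ (p-1)s.
\]
Let $\lambda=\lambda(a,b)$. Geometric fixed points commute with $S_\lambda$, so $[S_\lambda M]\in I$ by Lemma~\ref{lem:schur}(2). By Lemma~\ref{lem:schur}(1), $\chi_{H,g}(S_\lambda M)=s_\lambda(x\mid y)\neq 0$. This proves the claim.

So there is a $Y\in\cS_G$ satisfying the type conditions, with $[Y]=de_G$ for some $d>0$ such that $de_G\in A(G)$. By Theorem~\ref{thm:NT}(2), $Y$ is built from finitely many $p$-local orbit cells, with no retracts needed. Clearing denominators in the attaching maps shows that $Y$ is the $p$-localization of a $G$-spectrum $Y'$ with finitely many orbit cells.

After suspension by a large enough complex representation $U$, the attaching maps come from maps of spaces. Thus $S^U\otimes Y'\simeq\Sigma^\infty X$ for a finite based $G$-CW complex $X$. Each $\Sigma^\infty X^L_{(p)}$ is an even suspension of $\Phi^LY$, so $X$ has the required properties.
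\end{proof}

\begin{defn}
The integers $\rchi(X^G)$, for $X$ a finite based $K(n)$-acyclic $G$-CW complex, form a subgroup of $\ZZ$, as one sees from wedges and suspensions. Let $m_n(G)\geq 0$ be its generator.
\end{defn}

Unreduced suspension shows that $\chi(X^G)\equiv 1\bmod m_n(G)$ for unbased $K(n)$-acyclic $X$ as well. Theorem A is therefore the following statement.

\begin{thm}\label{thm:lefschetz}
For every finite group $G$ and every $n\geq 0$, we have $m_n(G)=0$ if and only if $G\in\cD_n$.
\end{thm}

\begin{proof}
Define $\tau(H)=\max(n+1-\ell(H),0)$ if $H$ is a $p$-group, and $\tau(H)=0$ otherwise. This function is admissible, and $G$ is $\tau$-Lefschetz exactly when $G\in\cD_n$.

A complex of type at least $\tau$ is $K(n)$-acyclic, since $\tau(e)=n+1$. The converse follows by applying Theorem~\ref{thm:blueshift}(1) along a subnormal series of $H$ with cyclic quotients. Now use Theorem~\ref{thm:general}.
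\end{proof}

There is also a relative version, in the setting of \cite{KL,OAI}. For $p$-groups $H\leq G$, let $\ell(G,H)$ be the least length of a subnormal series from $H$ to $G$ with cyclic quotients.

\begin{cor}
Let $H\leq G$ be $p$-groups. Then $\rchi(X^G)=0$ for all finite based $G$-CW complexes with $K(n)$-acyclic $H$-fixed set if and only if $\ell(G,H)\leq n+1$.
\end{cor}

\begin{proof}
Repeat the previous proof, taking $\tau(K)$ to be the maximum of $0$ and the numbers $n+1-\ell(K,H')$, where $H'$ runs over the conjugates of $H$ contained in $K$.
\end{proof}

To pass from Theorem A to Theorem B, we must find the primes that divide $m_n(G)$. Here we use norms once more, now at the level of spaces.

\begin{prop}\label{prop:primes}
A prime $q$ divides $m_n(G)$ if and only if $O^q(G)\in\cD_n$.
\end{prop}

\begin{proof}
Put $H=O^q(G)$. If $H\in\cD_n$, then $\rchi(X^G)\equiv\rchi(X^H)=0\bmod q$ for every $K(n)$-acyclic $X$.

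Suppose that $H\notin\cD_n$, so that $m=m_n(H)$ is nonzero by Theorem~\ref{thm:lefschetz}. Choose a finite based $K(n)$-acyclic $H$-complex $X$ with $\rchi(X^H)=m$. We may take $X$ simplicial, so that the constructions below are again finite equivariant complexes. The norm $\bigwedge_{G/H}X$ is $K(n)$-acyclic and has $G$-fixed set $X^H$. Hence $m_n(G)$ divides $m$, and it is enough to show that $q\nmid m$.

The group $C_q$ acts freely away from the base point on $X^{\wedge q}/\Delta$, where $\Delta\cong X$ is the diagonal. This space is $K(n)$-acyclic, and hence so is its orbit space $Z$. A point of $Z^H$ other than the base point determines a homomorphism $H\to C_q$, which is trivial because $O^q(H)=H$. Thus $Z^H=((X^H)^{\wedge q}/\Delta)/C_q$, and $\rchi(Z^H)=(m^q-m)/q$. This must be a multiple of $m$. So $q$ divides $m^{q-1}-1$, and $q\nmid m$.
\end{proof}

The last ingredient is Oliver's procedure \cite{Oliver} for changing a fixed set. We include the argument in the form we need.

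\begin{lemma}\label{lem:change}
Suppose $G$ is not a $p$-group. A finite complex $F$, possibly empty, is the fixed set of a finite $K(n)$-acyclic $G$-CW complex if and only if $\chi(F)\equiv 1\bmod m_n(G)$.
\end{lemma}

\begin{proof}
We have already seen that the congruence is necessary. If it holds, choose a finite based $K(n)$-acyclic $X$ with $\chi(X^G)=\chi(F)$. After suspending twice, all fixed sets of $X$ are simply connected.

For each conjugacy class of proper subgroups $K$ that are not $p$-groups, choose a finite complex $Y_K$ whose Euler characteristic is the alternating count of the cells of $X$ of type $G/K$. Let $X'=F\sqcup\coprod_K G/K\times Y_K$, and map $X'$ to the base point of $X$. Then the mapping cone $C$ satisfies $\rchi(C^K)=0$ whenever $K$ is not a $p$-group.

We now treat the conjugacy classes of $p$-subgroups $Q$ in order of decreasing size. We attach cells of type $G/Q$ to $X'$, extending the map to $X$, so that $C^Q$ becomes mod $p$ acyclic. This does not disturb the conditions already arranged.

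Choose $r\geq 3$ larger than the dimensions of $X$ and $X'$. Attach finitely many cells of dimension at most $r$ to make $(X')^Q\to X^Q$ an $r$-connected map. The reduced integral homology of $C^Q$ is then a lattice $\Lambda$ concentrated in degree $r+1$. By the Hurewicz theorem, $\Lambda\cong\pi_{r+1}(X^Q,(X')^Q)$.

Let $S$ be a Sylow $p$-subgroup of $W=W_GQ$. The fixed sets in $C^Q$ of the nontrivial subgroups of $S$ are mod $p$ acyclic, and hence so is their union with the base point. Thus $\Lambda/p$ is quasi-isomorphic to a finite complex of free $\FF_p[S]$-modules. It is therefore projective over $\FF_p[S]$, and so over $\FF_p[W]$.

By the Lefschetz formula, the Brauer character of $\Lambda/p$ at an element $g\neq 1$ of order prime to $p$ is $\pm\rchi((C^Q)^g)=0$. A projective module with this property is free. Indeed, its character is a multiple of the regular character, and pairing with the trivial character shows that the multiple is an integer. Attaching $(r+1)$-cells along lifts of a basis makes $C^Q$ mod $p$ acyclic.

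After the step $Q=e$, the map $X'\to X$ is a mod $p$ homology equivalence of finite complexes. So $X'$ is $K(n)$-acyclic, and $(X')^G=F$.
\end{proof}

\begin{thm}\label{thm:oliver}
For a finite group $G$ and $n\geq 0$, the following are equivalent.
\begin{enumerate}
\item The group $G$ acts without fixed points on a finite $K(n)$-acyclic $G$-CW complex.
\item Every finite complex is the fixed set of a finite $K(n)$-acyclic $G$-CW complex.
\item We have $m_n(G)=1$.
\item No normal subgroup of prime power index in $G$ belongs to $\cD_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Next, (1) gives $0\equiv 1\bmod m_n(G)$, which is (3). The class $\cD_n$ is closed under subgroups, so (4) says that $O^q(G)\notin\cD_n$ for all primes $q$. By Proposition~\ref{prop:primes} this is equivalent to (3). Finally, a group satisfying (4) is not a $p$-group, so (3) implies (2) by Lemma~\ref{lem:change}.
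\end{proof}

Theorem~\ref{thm:general} also gives an induction theorem that requires no complex orientation.

\begin{cor}
Let $E$ be a $p$-local, $L_n^f$-local $E_\infty$-ring and $G$ a finite group. Then $\Rep(G,\Perf(E))\otimes\QQ$ is spanned by classes induced from subgroups in $\cD_n$.
\end{cor}

\begin{proof}
Let $K\leq G$ with $K\notin\cD_n$, and take a finite $K(n)$-acyclic $K$-complex $X$ with $\rchi(X^K)\neq 0$. Then $E\otimes X=0$, while its class in $V_K(\Perf(E))$ is $\rchi(X^K)$. So $V_K(\Perf(E))=0$. Now induct on the order of $K$.
\end{proof}

We close with two examples.

\begin{ex}
Let $G=C_p^r\rtimes C_q$, where $r\geq 1$, $q\neq p$ is prime, and $C_q$ fixes no nonzero vector. Then $G\in\cD_n$ if and only if $r\leq n$. The subgroup $O^q(G)=C_p^r$ lies in $\cD_n$ if and only if $r\leq n+1$, and $O^{q'}(G)=G$ for all other primes $q'$. So there are three ranges. For $n\geq r$, every fixed set has Euler characteristic $1$. For $n=r-1$, the number $m_n(G)$ is a positive power of $q$, so the Euler characteristic can vary but a fixed point must exist. For $n\leq r-2$, every finite complex is a fixed set. The group of order $56$ in the introduction is the case $(p,r,q)=(2,3,7)$.
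\end{ex}

\begin{ex}\label{ex:sl2}
Let $p$ be odd, and let $G_k$ be the kernel of $SL_2(\ZZ/p^k)\to SL_2(\ZZ/p)$. This is a powerful $p$-group on three generators, so all of its abelian subquotients have rank at most $3$. For $n\geq 2$, they all lie in $\cD_n$. However, the inverse limit of the $G_k$ is not solvable. So the derived length of $G_k$ tends to infinity, and with it $\ell(G_k)$. For each $n$ and all large $k$, the group $G_k$ therefore acts on a finite $K(n)$-acyclic complex $X$ with $\chi(X^{G_k})\neq 1$.
\end{ex}

\begin{rem}
We have determined when $m_n(G)$ vanishes and which primes divide it. The argument does not find the exponents of those primes, since the truncation and the Schur functors give no control over divisibility. For a $p$-group, we also do not describe the possible fixed sets beyond their Euler characteristics.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} P.~Balmer and B.~Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. 208 (2017).

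\bibitem{BHNNNS} T.~Barthel, M.~Hausmann, N.~Naumann, T.~Nikolaus, J.~Noel, and N.~Stapleton, \emph{The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. 216 (2019); arXiv:1709.04828.

\bibitem{BHIKM} A.~M. Bohmann, C.~Hazel, J.~Ishak, M.~K\k{e}dziorek, and C.~May, \emph{Genuine-commutative structure on rational equivariant $K$-theory for finite abelian groups}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, arXiv:2011.08233.

\bibitem{CR} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, vol.~I, Wiley, 1981.

\bibitem{EH} E.~Elmanto and R.~Haugseng, \emph{On distributivity in higher algebra I: the universal property of bispans}, Compos. Math. 159 (2023).

\bibitem{Hovey} M.~Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, Contemp. Math. 181 (1995).

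\bibitem{HS} M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{KL} N.~J. Kuhn and C.~J.~R. Lloyd, \emph{Chromatic fixed point theory and the Balmer spectrum for extraspecial $2$-groups}, arXiv:2008.00330.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

\bibitem{Oliver} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975).

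\bibitem{OAI} OpenAI, \emph{Cyclic length and chromatic fixed-point loss}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ravenel} D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton University Press, 1992.

\bibitem{Thomason} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).

\bibitem{Wimmer} C.~Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420.

\end{thebibliography}

\end{document}
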